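\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.7cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

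\begin{document}

\begin{center}\LARGE{The Koszulity conjecture for Milnor K-theory\\ at the residue characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the modulo $p$ Milnor K-theory of a separably closed field of characteristic $p$ is a Koszul algebra, and we show that Koszulity lifts from the residue field to a complete discretely valued field at the residue characteristic. This settles Positselski's Koszulity conjecture for higher local fields of every dimension, assuming in mixed characteristic that they contain the $p$-th roots of unity. The proofs present Milnor K-theory as the equaliser of a projection and a Frobenius map, between two modules which turn out to have linear resolutions over every field of characteristic $p$.
\end{abstract}

\section*{Introduction}

Fix a prime $\ell$, and for a field $F$ write $A(F):=\K^M_\ast(F)/\ell$. This algebra has generators in degree one and relations in degree two. Positselski has conjectured that its higher syzygies are linear as well, that is, that
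\[
\Tor_i^{A(F)}(\F_\ell,\F_\ell)_j=0\qquad\mbox{for all }i\neq j,
\]
see \cite{PV,Pos05,Pos14}. An algebra with this property is called Koszul. The condition first arose as a hypothesis which reduces the Milnor-Bloch-Kato conjecture to its low-degree part \cite{PV}, and it is the algebraic form of the $K(\pi,1)$-conjecture for mixed Tate motives with finite coefficients \cite{Pos11}.

A stronger conjecture was proposed in \cite{Pos05} as an approach to Bogomolov's freeness conjecture. Suppose that $\ell$ is odd or that $-1$ is a square in $F$, so that $A(F)$ is a quotient of the exterior algebra $\Lambda(F^\times/\ell)$. We call $A(F)$ \emph{module-Koszul} if the kernel of this quotient map has a linear free resolution, with generators in degree two. This property implies Koszulity.

Koszulity is known for one-dimensional local and global fields \cite{Pos14}, and for fields whose maximal pro-$\ell$ Galois group is of elementary type \cite{MPQT,MPPT}; see \cite{BQ,Pal} for recent work on the conjecture and its variants. It passes easily from a residue field to a complete discretely valued field when $\ell$ is invertible in the residue field. We are concerned with the remaining case, where $\ell=p$ is the characteristic or the residue characteristic. We know of no published proof here even for two-dimensional local fields of mixed characteristic.

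Our starting point has a parallel in Dotto's analogue of the Milnor conjecture for the de Rham-Witt complex \cite{Dotto}, whose notation we follow. Building on \cite{Kato}, that paper describes the Witt groups and the geometric fixed points of real topological cyclic homology of a field of characteristic $2$ as the kernel and cokernel of a difference $\pi-\phi$. The map $\pi$ is a projection, the map $\phi$ is a substitute for the Frobenius, and the objects involved are computed by choosing a $2$-basis. The graded version of this presentation exists for every field $F$ of characteristic $p$, and it is the exact sequence
\begin{equation}\label{eq:main}
0\to A(F)\longrightarrow\Omega^\ast_F\xrightarrow{\ \pi-\phi\ }\Omega^\ast_F/d\Omega^{\ast-1}_F\longrightarrow Q(F)\to 0
\end{equation}
of Bloch, Gabber and Kato. We regard it as a sequence of modules over the exterior algebra on a $p$-basis, over which $\Omega^\ast_F$ is free. The kernel of $\pi$ and the cokernel of $\phi$ are then the same module, up to a shift of degree. This makes the non-linear syzygies of the third term periodic, and therefore zero. Our first result follows.

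\begin{theoremA}\label{thm:A}
Let $F$ be a field of characteristic $p$ which has no cyclic extension of degree $p$, for example a separably closed field. Then $\K^M_\ast(F)/p$ is module-Koszul, and in particular Koszul.
\end{theoremA}

There is no restriction on $[F:F^p]$, so these algebras can be non-zero in every degree. For an arbitrary field of characteristic $p$, the same argument computes the non-linear syzygies of $A(F)$ from those of the cokernel $Q(F)$ (Theorem \ref{thm:obstruction}). This is what we need in order to treat valued fields.

\begin{theoremA}\label{thm:B}
Let $K$ be a complete discretely valued field with residue field $k$ of characteristic $p$. If $K$ has characteristic $0$, assume that it contains a primitive $p$-th root of unity. If $K$ has characteristic $p$, assume that $[k:k^p]$ is finite.
\begin{enumerate}
\item If $\K^M_\ast(k)/p$ is Koszul, then so is $\K^M_\ast(K)/p$.
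\end{enumerate}
Suppose in addition that $p$ is odd or that $-1$ is a square in $K$.
\begin{enumerate}[resume]
\item If $\K^M_\ast(k)/p$ is module-Koszul, then so is $\K^M_\ast(K)/p$.
\item If $\K^M_\ast(K)/p$ is Koszul, then so is $\K^M_\ast(k)/p$.
\end{enumerate}
\end{theoremA}

Here are some consequences of these two theorems:
\begin{enumerate}
\item If $K$ has characteristic $0$ and contains the $p$-th roots of unity, and $k$ is separably closed or perfect, then the Galois cohomology $H^\ast(K,\Z/p)\cong\K^M_\ast(K)/p$ is Koszul. For a finite residue field this recovers the known case of $p$-adic fields.
\item Every field $k$ of characteristic $p$ is the residue field of a complete discretely valued field of characteristic $0$ containing the $p^2$-th roots of unity: adjoin them to the fraction field of a Cohen ring. Thus the Koszulity conjecture for Galois cohomology in characteristic $0$ implies the conjecture modulo $p$ in characteristic $p$.
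\item In characteristic $2$, the algebra $A(F)$ is the graded Witt ring of symmetric bilinear forms by \cite{Kato}, and the theorems apply to that ring.
\end{enumerate}

Recall that an $n$-dimensional local field is a field $K=K_n$ with a chain $K_n,\dots,K_0$, where $K_0$ is finite and each $K_i$ with $i\geq 1$ is complete discretely valued with residue field $K_{i-1}$. The following is proved in \S\ref{sec:local}.

\begin{corA}\label{cor:C}
Let $K$ be a local field of any dimension, with last residue field of characteristic $p$, and let $\ell$ be a prime. If $\ell=p$ and $K$ has characteristic $0$, assume that $K$ contains a primitive $p$-th root of unity. Then $\K^M_\ast(K)/\ell$ is Koszul. It is module-Koszul if $\ell$ is odd or $-1$ is a square in $K$.
\end{corA}

By Galois descent, Theorem \ref{thm:A} also gives an \'etale version of the $K(\pi,1)$-property for all fields of characteristic $p$. Let $F^s$ be a separable closure of $F$, with Galois group $G$, and let $C:=\bigoplus_j\Tor_j^{A(F^s)}(\F_p,\F_p)_j$ be the Koszul dual coalgebra of $A(F^s)$. Let $\m{M}$ be the abelian category of $\Z$-graded $C$-comodules with a compatible discrete $G$-action, and let $\F_p(n)$ be the trivial one-dimensional object in degree $-n$.

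\begin{corA}\label{cor:D}
For every field $F$ of characteristic $p$ and all $i,n\geq0$, there is an isomorphism
\[
\Ext^i_{\mathcal{M}}(\F_p(0),\F_p(n))\cong H^i_{\mathrm{\acute{e}t}}(F,\Z/p(n)).
\]
\end{corA}

We do not settle the Koszulity conjecture for arbitrary fields, not even in characteristic $p$. For a general field of characteristic $p$ we locate the obstruction in $Q(F)$, but we do not show that it vanishes.

\tableofcontents

\section{Preliminaries on Koszul algebras and regularity}\label{sec:prelim}

The results of this section are standard. We include proofs because our algebras are usually infinite-dimensional in each positive degree.

Let $\kk:=\F_\ell$. An \emph{algebra} is a non-negatively graded $\kk$-algebra $R$ with $R_0=\kk$. It is \emph{alternating} if it is graded-commutative and the elements of $R_1$ square to zero. A \emph{module} is a non-negatively graded right module, unless we say otherwise. We write
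\[
T^R_{i,j}(M):=\Tor_i^R(M,\kk)_j,\qquad \reg_RM:=\sup\{j-i\ |\ T^R_{i,j}(M)\neq0\},
\]
and we omit $R$ when it is understood. The group $T_{i,j}(M)$ vanishes unless $0\leq i\leq j$. We call $M$ \emph{linear} if $\reg M\leq0$, so that $R$ is Koszul precisely when $\kk$ is linear. The shift $\Sigma M$ is defined by $(\Sigma M)_n=M_{n-1}$, and it satisfies $T_{i,j}(\Sigma M)=T_{i,j-1}(M)$. By the long exact sequence of $\Tor$, an extension of two modules of regularity at most $\rho$ has regularity at most $\rho$.

The exterior algebra $\Lambda W$ on any vector space $W$ is Koszul. Indeed, if $\{w_s\}$ is a basis of $W$, the left module $\kk$ is resolved by the Cartan complex $\Lambda W\otimes\Gamma W$, with differential
\begin{equation}\label{eq:cartan}
r\otimes\gamma\longmapsto\sum_s rw_s\otimes\partial_s\gamma.
\end{equation}
Here $\Gamma W$ is the divided power algebra, $\Gamma^iW$ has homological and internal degree $i$, and $\partial_s$ lowers the divided power of $w_s$ by one. In this notation, the definition of the introduction says that $A(F)$ is module-Koszul if and only if
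\[
\reg_{\Lambda(F^\times/\ell)}A(F)\leq1.
\]

We denote by $R\lx:=R\otimes\Lambda(x)$ the graded tensor product with an exterior algebra on one generator of degree one, and we put $M\lx:=M\otimes_RR\lx$. Since $R\lx$ is free over $R$ on $1$ and $x$, we have
\begin{equation}\label{eq:induced}
T^{R\lx}_{i,j}(M\lx)\cong T^R_{i,j}(M).
\end{equation}
By the K\"unneth formula, $R\lx$ is Koszul if and only if $R$ is.

\begin{lemma}\label{lemma:four}
Let $0\to M\to L\to L'\to N\to0$ be an exact sequence of $R$-modules, with $L$ and $L'$ linear. For all integers $i$ and $j\geq i+2$, there is an isomorphism
\[
T_{i,j}(M)\cong\coker\big(T_{i+2,j}(L')\to T_{i+2,j}(N)\big).
\]
In particular, $T_{i,j}(M)\cong T_{i+2,j}(N)$ for $j\geq i+3$. If $N=0$ then $\reg M\leq1$, and if $\reg M\leq 1$ then $N$ is linear.
\end{lemma}

\begin{proof}
Let $I$ be the image of $L$ in $L'$. For $j\geq i+2$, the groups $T_{i,j}(L)$ and $T_{i+1,j}(L)$ vanish, so $T_{i,j}(M)\cong T_{i+1,j}(I)$. The group $T_{i+1,j}(L')$ vanishes too, so $T_{i+1,j}(I)$ is the stated cokernel. For $j\geq i+3$ we also have $T_{i+2,j}(L')=0$, and the remaining claims follow.
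\end{proof}

The two change of rings results below use the following estimate, which also holds with left and right exchanged.

\begin{lemma}\label{lemma:estimate}
Let $M$ be an $R$-module, and let $Y$ be a complex of graded left $R$-modules whose homology lies in non-negative homological and internal degrees. If $H_i(M\Lotimes_RY)_j\neq0$, then there are $a,b,m$ such that
\[
a+b=i,\qquad T_{a,j-m}(M)\neq0,\qquad H_b(Y)_m\neq0.
\]
\end{lemma}

\begin{proof}
By the hyper-Tor spectral sequence, some group $\Tor_a^R(M,H_b(Y))_j$ with $a+b=i$ is non-zero. Filter $H_b(Y)$ by the submodules $H_b(Y)_{\geq m}$. The submodule with $m=j+1$ does not contribute in internal degree $j$, and the quotient by it is a finite extension of the trivial modules $H_b(Y)_m$.
\end{proof}

The next lemma is due to Positselski, see \cite{Pos05} and \cite[Chapter 2, \S5]{PP}.

\begin{lemma}\label{lemma:change}
Let $R\to R'$ be a homomorphism of algebras with $\reg_RR'\leq1$. Then $\reg_{R'}M\leq\reg_RM$ for every $R'$-module $M$. In particular, if $R$ is Koszul then so is $R'$.
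\end{lemma}

\begin{proof}
Let $Y$ be the fibre of the map $R'\Lotimes_R\kk\to\kk$ of complexes of left $R'$-modules. By assumption, $H_b(Y)_m$ vanishes unless $1\leq m\leq b+1$. Tensoring with $M$ gives exact sequences
\[
T^R_{i,j}(M)\longrightarrow T^{R'}_{i,j}(M)\longrightarrow H_{i-1}(M\Lotimes_{R'}Y)_j.
\]
Suppose that $\reg_RM\leq\rho$. We prove by induction on $j$ that the middle term is zero for $j>i+\rho$. The left term is zero. If the right term were not, Lemma \ref{lemma:estimate} would give $a+b=i-1$ and $1\leq m\leq b+1$ with $T^{R'}_{a,j-m}(M)\neq0$. By the inductive assumption $j-m\leq a+\rho$, and therefore $j\leq a+b+1+\rho=i+\rho$, a contradiction. The last claim is the case $M=\kk$.
\end{proof}

The following is the exterior counterpart of a theorem of Avramov and Eisenbud \cite{AE}.

\begin{lemma}\label{lemma:exterior}
Let $R$ be an alternating Koszul algebra and $W\subset R_1$ a subspace. Then $\reg_RM\leq\reg_{\Lambda W}M$ for every $R$-module $M$.
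\end{lemma}

\begin{proof}
Let $X:=R\otimes\Gamma W$, with the differential (\ref{eq:cartan}). Since $R$ is graded-commutative, the rule
\[
(r\otimes\gamma)\cdot r':=(-1)^{i|r'|}rr'\otimes\gamma\qquad(\gamma\in\Gamma^iW)
\]
makes $X$ a complex of $R$-bimodules which are free on either side. Thus $Y:=M\otimes_RX$ is a complex of right $R$-modules, and $H_b(Y)_m=T^{\Lambda W}_{b,m}(M)$. The complex $X\otimes_R\kk=\Gamma W$ has zero differential and trivial left action, so that
\[
Y\Lotimes_R\kk\simeq(M\Lotimes_R\kk)\otimes\Gamma W.
\]
Hence $T^R_{i,j}(M)$ is a summand of $H_i(Y\Lotimes_R\kk)_j$. If it is non-zero, Lemma \ref{lemma:estimate} gives $a+b=i$ and $m$ with $T^R_{a,j-m}(\kk)\neq0$ and $T^{\Lambda W}_{b,m}(M)\neq0$. As $R$ is Koszul, $a=j-m$, and so $j-i=m-b\leq\reg_{\Lambda W}M$.
\end{proof}

\begin{lemma}\label{lemma:filtration}
Let $R=U^0\supset U^1\supset\dots\supset U^e\supset U^{e+1}=0$ be a filtration of an algebra by proper homogeneous ideals $U^m$, $m\geq1$, with $U^mU^{m'}\subset U^{m+m'}$. If $\gr R$ is Koszul, then so is $R$.
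\end{lemma}

\begin{proof}
In each internal degree, the reduced bar complex of $R$ inherits a finite filtration. Its associated graded is the reduced bar complex of $\gr R$ in the same internal degree.
\end{proof}

\section{The Milnor ring of a field of characteristic $p$}

In this section $F$ is a field of characteristic $p$ and $\ell=p$.

\subsection{The syzygies of differential forms}

Let $\Omega=\Omega^\ast_F$ be the absolute de Rham complex, and let $B\subset Z\subset\Omega$ be the exact and the closed forms. We denote by $\pi\colon\Omega\to\Omega/B$ the projection, and by $\phi\colon\Omega\to\Omega/B$ the inverse Cartier operator, which is the additive map given by
\[
\phi(a\dlog y_1\cdots\dlog y_n)=a^p\dlog y_1\cdots\dlog y_n.
\]
We use two classical theorems, for which we refer to \cite[Theorem 2.1]{BK} and \cite[Chapter 9]{GS}.
\begin{enumerate}
\item (Cartier) The map $\phi$ is injective, with image $Z/B$.
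\item (Bloch-Gabber-Kato) The map $\{y_1,\dots,y_n\}\mapsto\dlog y_1\cdots\dlog y_n$ is an isomorphism from $A(F)$ onto the kernel of $\pi-\phi$.
\end{enumerate}
We define $Q(F)$ as the cokernel of $\pi-\phi$. Its part of degree $n$ is Kato's cohomology group $H^{n+1}_p(F)$.

The algebra $A(F)$ is alternating, and it acts on $\Omega$ by right multiplication. Logarithmic forms are closed and fixed by $\phi$. Hence $B$ and $Z$ are submodules, the maps $d$, $\pi$ and $\phi$ are $A(F)$-linear, and (\ref{eq:main}) is an exact sequence of $A(F)$-modules.

\begin{defn}
An \emph{admissible algebra over $F$} is an alternating Koszul algebra $R$, together with a homomorphism $R\to A(F)$ whose image contains the classes of the elements of some $p$-basis of $F$.
\end{defn}

For example, the exterior algebra on a $p$-basis and the exterior algebra $\Lambda(F^\times/p)$ are admissible, and so is $A(F)$ itself if it is Koszul. The following proposition is the main step of the paper.

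\begin{prop}\label{prop:linear}
The modules $\Omega$, $\Omega/B$ and $\Omega/Z$ are linear over every admissible algebra.
\end{prop}

\begin{proof}
Let $R$ be admissible, and let $W\subset R_1$ be spanned by lifts of the classes of a $p$-basis. By Lemma \ref{lemma:exterior} we may replace $R$ by $\Lambda W$. The logarithmic differentials of a $p$-basis form an $F$-basis of $\Omega^1_F$, so that
\[
\Omega\cong F\otimes_{\F_p}\Lambda W
\]
is free on generators of degree zero. In particular $T_{i,j}(\Omega)=0$ for every $i$ and every $j\geq1$.

The kernel of $\pi$ is $B$, which $d$ identifies with $\Sigma(\Omega/Z)$. The cokernel of $\phi$ is $\Omega/Z$, by Cartier's theorem. We therefore have two short exact sequences of modules
\begin{gather*}
0\to\Sigma(\Omega/Z)\xrightarrow{\ d\ }\Omega\xrightarrow{\ \pi\ }\Omega/B\to0,\\
0\to\Omega\xrightarrow{\ \phi\ }\Omega/B\longrightarrow\Omega/Z\to0.
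\end{gather*}
For $j>i\geq0$, their long exact sequences give respectively the two isomorphisms
\[
T_{i+1,j+1}(\Omega/B)\cong T_{i,j}(\Omega/Z)\cong T_{i,j}(\Omega/B).
\]
By iteration, all of these groups are isomorphic to $T_{0,j-i}(\Omega/B)$. This last group is zero, because $\Omega/B$ is a quotient of $\Omega$ and is thus generated in degree zero.
\end{proof}

\subsection{Koszulity and Kato's cohomology groups}

\begin{theorem}\label{thm:obstruction}
Let $F$ be any field of characteristic $p$, and let $R$ be an admissible algebra over $F$. For $j\geq i+2$, there is an isomorphism
\[
T^R_{i,j}(A(F))\cong\coker\big(T^R_{i+2,j}(\Omega/B)\to T^R_{i+2,j}(Q(F))\big),
\]
and the right-hand side is $T^R_{i+2,j}(Q(F))$ when $j\geq i+3$. In particular:
\begin{enumerate}
\item if $Q(F)=0$, then $\reg_RA(F)\leq1$;
\item if $\reg_RA(F)\leq1$, then $Q(F)$ is a linear $R$-module.
\end{enumerate}
\end{theorem}

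\begin{proof}
By Proposition \ref{prop:linear}, we can apply Lemma \ref{lemma:four} to the sequence (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Artin-Schreier theory, every element of $F$ is of the form $a-a^p$. The forms $c\dlog y_1\cdots\dlog y_n$ generate $\Omega$ additively, so $\pi-\phi$ is surjective and $Q(F)=0$. By Theorem \ref{thm:obstruction} for $R=\Lambda(F^\times/p)$, the algebra $A(F)$ is module-Koszul. It is then Koszul by Lemma \ref{lemma:change}.
\end{proof}

\begin{rem}
Suppose that $A(F)$ is Koszul. Taking $R=A(F)$ in Theorem \ref{thm:obstruction}, we find that $Q(F)$ is a linear $A(F)$-module. For $p=2$, Kato's theorem \cite{Kato} identifies this pair with the graded Witt ring of bilinear forms and the graded Witt group of quadratic forms. Koszulity of the former thus implies that the latter has a linear resolution.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:D}]
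Write $A:=A(F^s)$, which is Koszul by Theorem \ref{thm:A}. Its Koszul complex
\[
0\to\F_p\to C\otimes A_0\to C\otimes A_1\to C\otimes A_2\to\cdots
\]
is therefore exact (see \cite{PV} and \cite[Chapter 2, \S3]{PP}). It is a $G$-equivariant complex of cofree comodules, where $A_s$ has degree $s$. Lowering all degrees by $n$ gives a resolution $E^\bullet$ of $\F_p(n)$ in $\mathcal{M}$.

The forgetful functor from $\mathcal{M}$ to graded discrete $\F_p[G]$-modules is exact, and so is its right adjoint $C\otimes-$. It follows that $\Ext^a_{\mathcal{M}}(\F_p(0),E^s)$ is $H^a(G,A_n)$ for $s=n$, and zero otherwise. The spectral sequence of the resolution collapses to
\[
\Ext^i_{\mathcal{M}}(\F_p(0),\F_p(n))\cong H^{i-n}(G,A_n).
\]
The right-hand side is $H^i_{\mathrm{\acute{e}t}}(F,\Z/p(n))$, since $\Z/p(n)$ is the sheaf of logarithmic $n$-forms placed in cohomological degree $n$ \cite{GL}.
\end{proof}

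\section{The Milnor ring of a complete discretely valued field}

Let $K$ and $k$ be as in Theorem \ref{thm:B}, and let $\ell=p$ until \S\ref{sec:local}. We choose a uniformiser $t$ of $K$, and we denote by $x$ its class in $A(K)$. From now on $\Omega$, $B$, $Z$ and $Q$ refer to the residue field $k$.

\subsection{Equal characteristic}

Suppose that $K$ has characteristic $p$, so that $K\cong k((t))$ and $[k:k^p]<\infty$. The inclusion of $k$ induces a homomorphism $A(k)\lx\to A(K)$.

\begin{prop}\label{prop:equal}
Let $R$ be an admissible algebra over $k$ with $\reg_RA(k)\leq1$. Then $\reg_{R\lx}A(K)\leq1$.
\end{prop}

\begin{proof}
Since $[k:k^p]$ is finite, a $p$-basis $b_1,\dots,b_r$ of $k$ extends to the $p$-basis $b_1,\dots,b_r,t$ of $K$. Hence $R\lx$ is admissible over $K$, and $\Omega^\ast_K$ and $\Omega^\ast_K/B_K$ are linear over $R\lx$ by Proposition \ref{prop:linear}. Here $B_K$ denotes the exact forms over $K$.

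Every form over $K$ is uniquely a Laurent series $\sum_mt^m\omega_m$ with coefficients in $\Omega\lx=\Omega\oplus\Omega\dlog t$. Splitting it according to the sign of $m$ gives a decomposition of $R\lx$-modules
\[
\Omega^\ast_K=\Omega_-\oplus\Omega\lx\oplus\Omega_+.
\]
The differential acts termwise and preserves the exponent $m$. The map $\phi$ is induced by the additive endomorphism $\tilde\phi$ of $\Omega^\ast_K$ which raises to the $p$-th power the coordinates in the basis of products of the $\dlog b_i$ and $\dlog t$. This endomorphism acts termwise and multiplies $m$ by $p$. Thus $\pi-\phi$ is a direct sum of three maps between linear modules, and we examine their kernels in turn.

On $\Omega_-$ the kernel is zero. Indeed, let $t^m\omega_m$ be the lowest term of a non-zero form $\omega\in\Omega_-$. As $pm<m$, the component of $(\pi-\phi)(\omega)$ of exponent $pm$ is $-\phi(t^m\omega_m)$, which is non-zero by Cartier's theorem.

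On $\Omega\lx$ the map is the sum of two copies of the map $\pi-\phi$ of $k$. Its kernel is $A(k)\lx$, which has regularity at most $1$ by (\ref{eq:induced}).

On $\Omega_+$ the map $1-\tilde\phi$ is bijective, with inverse the convergent series $\sum_{n\geq0}\tilde\phi^{\,n}$. Hence $\pi-\phi$ is surjective on this summand, and its kernel has regularity at most $1$ by Lemma \ref{lemma:four}.

By the theorem of Bloch, Gabber and Kato, $A(K)$ is the direct sum of the three kernels.
\end{proof}

\subsection{Mixed characteristic}

Suppose now that $K$ has characteristic $0$ and contains a primitive $p$-th root of unity $\zeta$. Let $e$ be the valuation of $(\zeta-1)^p$. Put $U^0:=A(K)$, and for $m\geq1$ let $U^m$ be the ideal generated by the classes of the units $1+t^ma$, with $a$ integral. These ideals satisfy $U^mU^{m'}\subset U^{m+m'}$ by \cite[Lemma 4.1]{BK}. We write $\gr^m:=U^m/U^{m+1}$.

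The graded pieces were computed by Kato \cite[Theorem 2]{KatoGal} and by Bloch and Kato \cite[\S\S4--5]{BK}. We state their result in terms of modules, denoting by $\tilde{y}$ an integral lift of an element $y\in k$.

\begin{theorem}[Bloch-Kato]\label{thm:BK}
We have $U^{e+1}=0$, and lifting symbols defines an isomorphism of algebras $A(k)\lx\cong\gr^0$. For $1\leq m\leq e$, there is a well-defined additive map
\[
\rho_m\colon\Sigma\Omega\to\gr^m,\qquad a\dlog y_1\cdots\dlog y_n\longmapsto\{1+c_m\tilde a,\tilde y_1,\dots,\tilde y_n\},
\]
where $c_m=t^m$ for $m<e$ and $c_e=(\zeta-1)^p$. It is $A(k)$-linear, and it induces:
\begin{enumerate}
\item an isomorphism of $A(k)$-modules $\Sigma\Omega\cong\gr^m$, if $m<e$ and $p\nmid m$;
\item an isomorphism of $A(k)\lx$-modules $\Sigma(\Omega/Z)\lx\cong\gr^m$, if $m<e$ and $p\mid m$;
\item an isomorphism of $A(k)\lx$-modules $\Sigma Q\lx\cong\gr^e$.
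\end{enumerate}
\end{theorem}

The references state these as isomorphisms of abelian groups, where the second summand in ii) and iii) is mapped by appending $t$ to the symbol. Their linearity can be read off from the formula for $\rho_m$.

\begin{prop}\label{prop:mixed}
Let $R$ be an admissible algebra over $k$ with $\reg_RA(k)\leq1$. Then $\reg_{R\lx}\gr^m\leq1$ for every $m\geq0$.
\end{prop}

\begin{proof}
For $m=0$, this is the assumption together with (\ref{eq:induced}). The $R$-modules $\Omega$ and $\Omega/Z$ are linear by Proposition \ref{prop:linear}, and $Q$ is linear by Theorem \ref{thm:obstruction}. Their shifts therefore have regularity at most $1$. In cases ii) and iii) of Theorem \ref{thm:BK}, the claim follows from (\ref{eq:induced}). In case i) we obtain $\reg_R\gr^m\leq1$, and we conclude by applying Lemma \ref{lemma:change} to $R\to R\lx$.
\end{proof}

For the converse direction we let $A(K)$ act on the differential forms of $k$, through its quotient $\gr^0$. The module $Q\lx$ then occurs twice: as the last step of the filtration, and as the cokernel of $\pi-\phi$. Comparing the two occurrences gives another induction.

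\begin{prop}\label{prop:converse}
Suppose that $p$ is odd or that $-1$ is a square in $K$. If $A(K)$ is Koszul, then so is $A(k)$.
\end{prop}

\begin{proof}
The algebra $R:=A(K)$ is alternating and Koszul. Let $W\subset R_1$ be spanned by the classes of units which lift a $p$-basis of $k$. By Proposition \ref{prop:linear} and (\ref{eq:induced}), the modules
\[
\Omega\lx,\qquad(\Omega/B)\lx,\qquad(\Omega/Z)\lx
\]
are linear over $(\Lambda W)\lx$. By Lemma \ref{lemma:exterior} they are linear over $R$. In case i) of Theorem \ref{thm:BK}, the same lemma gives $\reg_R\gr^m\leq\reg_{\Lambda W}\Sigma\Omega=1$. It follows that
\begin{equation}\label{eq:middle}
\reg_R(U^1/U^e)\leq1.
\end{equation}

Put $S:=\gr^0=A(k)\lx$. From (\ref{eq:main}) we obtain an exact sequence of $R$-modules
\[
0\to S\to\Omega\lx\to(\Omega/B)\lx\to Q\lx\to0,
\]
whose middle terms are linear. We claim that $T^R_{i,j}(S)=0$ for all $j>i$. This is clear for $i<0$, and we proceed by induction on $i$. Let $j>i\geq0$. Since $S=R/U^1$ and $j\geq1$, we have
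\[
T^R_{i,j}(S)\cong T^R_{i-1,j}(U^1).
\]
By (\ref{eq:middle}), this is a quotient of
\[
T^R_{i-1,j}(U^e)\cong T^R_{i-1,j-1}(Q\lx)\cong T^R_{i-3,j-1}(S).
\]
The first isomorphism here is Theorem \ref{thm:BK}. The second is Lemma \ref{lemma:four}, which applies since $j-1\geq(i-3)+3$. The last group vanishes by the inductive assumption, which proves the claim.

By Lemma \ref{lemma:change}, the algebra $S=A(k)\lx$ is Koszul, and hence so is $A(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For i), we take $R=A(k)$. It is admissible because it is Koszul, and it has regularity zero over itself. In equal characteristic, Proposition \ref{prop:equal} and Lemma \ref{lemma:change} show that $A(K)$ is Koszul. In mixed characteristic, Proposition \ref{prop:mixed} and Lemma \ref{lemma:change} show that $\gr A(K)$ is Koszul, and we conclude by Lemma \ref{lemma:filtration}.

For ii), we take $R=\Lambda(k^\times/p)$. Choose a linear lift of $k^\times/p$ to classes of units in $K^\times/p$, using the inclusion of $k$ in equal characteristic. It identifies $R\lx$ with the exterior algebra on a subspace of $K^\times/p$, and since $A(K)$ is alternating, it defines a homomorphism $R\lx\to A(K)$. We have $\reg_{R\lx}A(K)\leq1$. In equal characteristic this is Proposition \ref{prop:equal}. In mixed characteristic it follows from Proposition \ref{prop:mixed}, because the $U^m$ form a finite filtration by submodules. Lemma \ref{lemma:exterior}, applied to the Koszul algebra $\Lambda(K^\times/p)$, now gives $\reg_{\Lambda(K^\times/p)}A(K)\leq1$.

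In mixed characteristic, iii) is Proposition \ref{prop:converse}. In equal characteristic, the specialisation map $A(K)\to A(k)$ of \cite[\S2]{Milnor} is a ring homomorphism which retracts the natural map $A(k)\to A(K)$. Hence $T^{A(k)}_{i,j}(\kk)$ is a summand of $T^{A(K)}_{i,j}(\kk)$.
\end{proof}

\subsection{Higher local fields}\label{sec:local}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $K=K_n,\dots,K_0$ be the chain of residue fields. We argue by induction along the chain. If $-1$ is a square in $K$, then it is a square in every $K_i$. Similarly, a primitive $p$-th root of unity of $K$ gives one in every $K_i$ of characteristic $0$.

The field $K_0$ is finite, so $A(K_0)$ is the exterior algebra on the space $K_0^\times/\ell$ of dimension at most one. It is Koszul, and it has regularity zero over that exterior algebra.

Suppose that $K_{i-1}$ has characteristic different from $\ell$. The principal units of $K_i$ are then $\ell$-divisible, and $A(K_i)$ is a free $A(K_{i-1})$-module on $1$ and the class $x$ of a uniformiser \cite[\S2]{Milnor}. Koszulity passes from $A(K_{i-1})$ to $A(K_i)$ by Lemma \ref{lemma:change}. If $\ell$ is odd or $-1$ is a square, then
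\[
A(K_i)\cong A(K_{i-1})\lx,\qquad\Lambda(K_i^\times/\ell)\cong\Lambda(K_{i-1}^\times/\ell)\lx,
\]
so that module-Koszulity passes to $A(K_i)$ by (\ref{eq:induced}).

Suppose finally that $K_{i-1}$ has characteristic $\ell$. Then $\ell=p$ and $[K_{i-1}:K_{i-1}^p]=p^{i-1}$ is finite. The hypotheses of Theorem \ref{thm:B} hold for $K_i$, and its parts i) and ii) complete the induction.
\end{proof}

\end{document}
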